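# The Complete BRST Master Equation and the Einstein Equations to All Orders in the Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeitlin proposed an operator equation of Maurer–Cartan type for conformal invariance of a perturbed two-dimensional field theory, and matched it with the Einstein equations up to second order in the coupling. We complete this equation on the light modes of a free theory. Its operations are finite-part integrals of operator products, and they form an $L_\infty$ algebra. We prove that, at leading order in $\alpha'$ and to all orders in the coupling, a change of variables without derivatives turns it into the Einstein equations with $B$-field and dilaton. Its symmetries become diffeomorphisms and $B$-field gauge transformations. The proof rests on a rigidity theorem which does not assume an action principle. It covers both the nonlinear sigma model and the first order theory with its general perturbation.

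## 1. Introduction

A sigma model defines a string background only if it is conformally invariant. For a metric $G$, a two-form $B$ with $H=dB$, and a dilaton $\Phi$, the conditions at lowest order in $\alpha'$ are [5]

$$
\begin{gathered}
R_{\mu\nu}-\tfrac14H_{\mu\lambda\rho}H_\nu{}^{\lambda\rho}+2\nabla_\mu\nabla_\nu\Phi=0,\qquad
\nabla_\mu H^{\mu\nu\rho}-2(\nabla_\mu\Phi) H^{\mu\nu\rho}=0,\\
R+4\nabla^2\Phi-4(\nabla\Phi)^2-\tfrac1{12}H^2=0 .
\end{gathered}\tag{1.1}
$$

Following a suggestion of Losev (see [3]), Zeitlin [1] proposed to obtain them from a *Master Equation*

$$
Q\phi+\frac1{4\pi i}\oint_{|w|=\epsilon}\phi^{(1)}(w)\,\phi(0)+\dots=0 . \tag{1.2}
$$

Here $Q$ is the BRST operator of the free theory, $\phi=t\phi_1+t^2\phi_2+\dots$ has ghost number two, and $\phi^{(1)}$ is its one-form descendant. (In [1] a projection is applied to (1.2); it was removed in [2].) He verified the proposal through order $t^2$ in two examples. The higher operations, their integration regions and the full symmetries were left open. He later conjectured that the first order theory with its general perturbation also leads to (1.1) through a Maurer–Cartan equation, and checked the symmetries to second order [4].

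Closed string field theory [6] provides worldsheet operations of every order. Their comparison with gravity has been carried out through the cubic action by Hull and Zwiebach [7], and for the first few orders of the gauge transformations in [8, 9]. The closest work to ours is that of Mazel, Wang and Yin [8]. Double field theory [10, 11] and its $L_\infty$ algebra [12] are known to all orders, but they are constructed in the target space. The double copy of Yang–Mills theory was constructed through quartic order in [13]. Recently Borsten et al. [14] announced an all-order equivalence between a double copy of ten-dimensional super Yang–Mills theory and type IIB supergravity, using tree amplitudes.

We prove the all-order statement for operations defined by the bosonic operator product. The comparison is off shell, holds in every dimension, and uses only redefinitions without derivatives. It includes the first order theory, whose unperturbed background has no metric. We know of no earlier proof for either model.

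The paper is organized as follows. Section 2 describes both free theories in one notation. In Section 3 we construct all the operations in (1.2). The construction adapts string vertices [6, 15], in their flat version [16], and the elimination of massive modes [17]. Section 4 contains the rigidity statement (Proposition 4.3) and the main result (Theorem 4.4). The rigidity proof follows the order-by-order method of consistent deformations [18], applied to field equations with $O(D)\times O(D)$ covariance. Sections 5 and 6 treat the two examples, and Section 7 lists what remains open. The longer proofs are in the appendices.

## 2. Light Modes and their Operator Products

### 2.1. Free fields

Let $V=V_+\oplus V_-$ be an orthogonal sum of two complex $D$-dimensional spaces with nondegenerate symmetric forms $\langle\,,\rangle$. Put $K=O(V_+)\times O(V_-)$. Fix an isotropic subspace $P\subset V$ of momenta. We consider Gaussian fields $J(v)$, $\bar J(v)$ for $v\in V$, depending only on $v_+$ and $v_-$ respectively, and $k\cdot X$ for $k\in P$. Their contractions are

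$$
\begin{gathered}
J(v)(z)J(w)(0)\sim\frac{\langle v_+,w_+\rangle}{z^2},\qquad
\bar J(v)(\bar z)\bar J(w)(0)\sim-\frac{\langle v_-,w_-\rangle}{\bar z^2},\\
J(v)(z)\,k\!\cdot\! X(0)\sim\frac{\langle v_+,k_+\rangle}{z},\qquad
\bar J(v)(\bar z)\,k\!\cdot\! X(0)\sim-\frac{\langle v_-,k_-\rangle}{\bar z},\\
k\!\cdot\! X(z)\;p\!\cdot\! X(0)\sim\langle k_+,p_+\rangle\log|z/\mu_0|^2 ,
\end{gathered}\tag{2.1}
$$

and $\partial(k\cdot X)=J(k)$, $\bar\partial(k\cdot X)=\bar J(k)$. Both free theories of [1] have this form (Sections 5 and 6).

We have set $\alpha'=-1$. To restore it, attach a factor $\sqrt{-\alpha'}$ to each target-space derivative. All series in derivatives are formal.

Let $\mathcal F$ be the space of normally ordered differential polynomials in $J,\bar J,c,\tilde c$ with functions of $X$ as coefficients. On $\mathcal F$ we have $Q^2=0$ for every $D$, because only the Virasoro modes $L_n,\bar L_n$ with $n\ge-1$ enter. The operators $Q,b_{-1},\tilde b_{-1}$ are derivations of the operator product.

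On operators proportional to $e^{k\cdot X}$ we have

$$L_0=N+\Delta,\qquad \bar L_0=\bar N+\Delta,\qquad \Delta=\tfrac12\langle k_+,k_+\rangle=-\tfrac12\langle k_-,k_-\rangle,$$

with integer levels $N,\bar N$. Let $\Pi$ be the projection to $N=\bar N=0$, and let $b_0^-=b_0-\tilde b_0$. The space of *light modes* is $\mathcal L=\ker b_0^-\cap\Pi\mathcal F$. Its ghost number two part contains the ansatz for $\phi$ used in both examples of [1].

A multilinear operation is called *universal* if its symbol is a $K$-equivariant formal series in the momenta $k_i\in V$ which does not depend on $P$. Identities between universal operations are required to hold for every isotropic $P$.

### 2.2. Operator-valued forms

Differentials anticommute with ghosts. Put $\hat\phi=\exp(dz\,b_{-1}+d\bar z\,\tilde b_{-1})\phi$. Since $\{Q,b_{-1}\}=L_{-1}$, we have $(Q+d)\hat\phi=\widehat{Q\phi}$. For $\phi_i\in\mathcal L$ define

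$$\Omega_n=\hat\phi_1(z_1)\cdots\hat\phi_n(z_n),\qquad \omega_n=b_0^-\,\Pi\,\Omega_n ,$$

where the product is expanded in local operators at the origin. By Wick's theorem these forms are universal and graded symmetric. At each order in the momenta their coefficients are polynomials in $z_i$, $z_{ij}^{-1}$, their conjugates, and $\log|z_{ij}|$.

For an angle $\theta$, put $I_\theta=-\frac1{2\pi i}\oint_\theta$, with $d\theta$ moved to the left before integration. For a scale $\rho$, let $\mathrm{ct}_\rho$ discard $d\rho$ and take the coefficient of $\rho^0(\log\rho)^0$ as $\rho\to0$.

**Proposition 2.1.** *The form $\omega_n$ is $\mathcal L$-valued, descends to the quotient by rotations, and satisfies, with Koszul signs,*

$$Q\omega_n+d\omega_n+\sum_i\pm\,\omega_n(\dots,Q\phi_i,\dots)=0. \tag{2.2}$$

*If $z_i=z+\rho e^{i\theta}w_i$ for $i\le m$, then*

$$\mathrm{ct}_\rho I_\theta\,\omega_n(\phi_1,\dots,\phi_n)=\omega_{n-m+1}\big(\omega_m(\phi_1,\dots,\phi_m),\phi_{m+1},\dots,\phi_n\big). \tag{2.3}$$

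**Proof.** On a light operator placed at $z$, the mode $b_0^-$ acts as $zb_{-1}-\bar z\tilde b_{-1}$. Hence $b_0^-\Omega_n=\iota\Omega_n$, where $\iota$ is contraction with $\sum(z_i\partial_i-\bar z_i\bar\partial_i)$. The form $\Pi\Omega_n$ is rotation invariant, so $\omega_n$ is basic and

$$\omega_n=\frac1{2\pi i}\oint_{\rm rotations}\Pi\Omega_n . \tag{2.4}$$

Equation (2.2) follows from the descent equation, since $\{Q,b_0^-\}\Pi=0$.

For (2.3), expand the first $m$ operators at $z$ and put $\zeta=\rho e^{i\theta}$. The component of levels $(N,\bar N)$ is $\zeta^N\bar\zeta^{\bar N}$ times a polynomial in $\log\rho$, $d\rho/\rho$ and $d\theta$. Thus $\mathrm{ct}_\rho I_\theta$ selects $N=\bar N=0$ and sets $\rho=1$. Now apply (2.4). The sign in $I_\theta$ cancels when $I_\theta$ passes the outer $b_0^-$. ∎

## 3. The Complete Master Equation

### 3.1. Integration regions

Let $\mathcal P_n$ be the space of $n$ labelled disjoint closed discs in the open unit disc, modulo rotations. It is homotopy equivalent to $\mathcal M_{0,n+1}$. By a chain we mean a compactly supported complex current; these compute the homology.

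Let $S\subset\{1,\dots,n\}$ have $m$ elements, $2\le m<n$. Rotating a configuration labelled by $S$ through an angle $\theta$ and inserting it into a disc of another configuration maps a circle bundle over $\mathcal P_{n-m+1}\times\mathcal P_m$ to $\mathcal P_n$. Define the composition of chains by

$$\int_{\gamma\circ_S\gamma'}\alpha=\int_{\gamma\times\gamma'}I_\theta\alpha .$$

Let $\gamma_2$ be the average of the two labellings of the discs of radius $1/8$ centred at $0$ and at $\epsilon=1/2$. Only the ratio $\epsilon/\mu_0$ matters, so fixing $\epsilon$ loses nothing.

**Proposition 3.1.** *There are permutation invariant chains $\gamma_n$ of dimension $2n-4$ in $\mathcal P_n$ such that*

$$\partial\gamma_n=\sum_S\gamma_{n-|S|+1}\circ_S\gamma_{|S|}. \tag{3.1}$$

**Proof.** We use the argument of [15]. By induction the right side is a cycle: each double insertion occurs twice in its boundary, with the two odd angular integrations in opposite orders.

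For $n=3$ this cycle consists of loops around the three punctures of $\mathcal M_{0,4}$ with equal coefficients, so it bounds. For $n\ge4$ its dimension $2n-5$ exceeds $n-2$. The affine variety $\mathcal M_{0,n+1}$ has no homology above degree $n-2$, so the cycle again bounds. Choose a bounding chain and symmetrize it. ∎

### 3.2. Higher operations

Let $\mathsf T$ be a rooted tree with leaves $1,\dots,n$, in which every vertex $v$ has $n_v\ge2$ inputs. Place a configuration of $n_v$ discs at each vertex.

A non-root vertex $v$ corresponds to a disc, of radius $r_v$, in the configuration at its parent $v^-$. Give it a variable $\zeta_v=\rho_ve^{i\theta_v}$ with $0<\rho_v\le r_v\rho_{v^-}$, and put $\zeta_{\rm root}=1$. Pull $\omega_n$ back by

$$z_i=\sum_v\zeta_v\,w_{v,i}.$$

The sum runs along the path from the root to the leaf $i$, and $w_{v,i}$ is the centre of the disc at $v$ which leads to $i$.

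For a form $\alpha=\alpha_0+d\rho_v\wedge\alpha_1$, let $h_v\alpha$ be the primitive of $\alpha_1$ in $\rho_v$ whose constant term at $\rho_v\to0$ vanishes. Let $\mathrm{res}_v$ be restriction to $\rho_v=r_v\rho_{v^-}$. Then

$$j_v=\mathrm{res}_v\,h_v\,I_{\theta_v}$$

is a Hadamard finite-part integral over $\zeta_v$. Apply the $j_v$ to $\omega_n$, each vertex before its parent. The result is a smooth form $\omega_{\mathsf T}$ on $\prod_v\mathcal P_{n_v}$. Define

$$C_1=Q,\qquad C_n=\sum_{\mathsf T}\int_{\prod_v\gamma_{n_v}}\omega_{\mathsf T}\qquad(n\ge2). \tag{3.2}$$

**Proposition 3.2.** *The $C_n$ are well-defined, universal, graded symmetric operations on $\mathcal L$ of ghost number $3-2n$. They satisfy the $L_\infty$ relations*

$$\sum_{S\neq\emptyset}\pm\,C_{n-|S|+1}\big(C_{|S|}(\phi_S),\phi_{S^c}\big)=0. \tag{3.3}$$

The proof is given in Appendix A.

The complete Master Equation and its symmetries are therefore

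$$\sum_{n\ge1}\frac1{n!}C_n(\phi,\dots,\phi)=0,\qquad
\delta_\Lambda\phi=\sum_{n\ge0}\frac1{n!}C_{n+1}(\phi,\dots,\phi,\Lambda). \tag{3.4}$$

By (2.4), $\frac12C_2(\phi,\phi)$ is the level zero part of the quadratic term in (1.2). The other levels carry nonzero powers of $\epsilon$ and belong to the $\epsilon$-terms set aside in [1].

The operation $C_n$ integrates a product of descendants of total form degree $2n-3$. These are the products $\phi\,\phi^{(1)}\phi^{(2)}\cdots\phi^{(2)}$ suggested in [1], together with products containing three one-forms.

## 4. The Quasiclassical Limit and the Einstein Equations

### 4.1. Elimination of auxiliary fields

Put
$$\psi(v)=cJ(v),\quad \tilde\psi(v)=\tilde c\bar J(v),\quad \kappa=\tfrac12c\partial^2c,\quad \tilde\kappa=\tfrac12\tilde c\bar\partial^2\tilde c,\quad c^+=\partial c+\bar\partial\tilde c .$$
At momentum $k$, the space $\mathcal L$ is spanned by the products $\{1,c^+\}\cdot\{1,\psi,\kappa\}\cdot\{1,\tilde\psi,\tilde\kappa\}$. The BRST operator is

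$$Q=Q_0+q+\tilde q+\Delta c^+,\qquad Q_0=2(\kappa+\tilde\kappa)\frac{\partial}{\partial c^+}.$$

The odd operators $q,\tilde q$ act on the second and third factors. They annihilate $\kappa,\tilde\kappa$ respectively, and

$$q1=\psi(k),\quad q\psi(v)=-\langle v_+,k_+\rangle\kappa,\qquad
\tilde q1=\tilde\psi(k),\quad \tilde q\tilde\psi(v)=\langle v_-,k_-\rangle\tilde\kappa .$$

The cohomology of $Q_0$ in ghost numbers $0,\dots,5$ is

$$\mathbb C,\quad V,\quad Y,\quad Y,\quad V,\quad\mathbb C,\qquad\text{where }Y=(V_+\otimes V_-)\oplus\mathbb C. \tag{4.1}$$

A gauge parameter $\lambda\in V$ is represented by $\psi(\lambda)+\tilde\psi(\lambda)$. A field $y=(M,s)\in Y$ is represented by $\psi\tilde\psi(M)+\frac s2(\tilde\kappa-\kappa)$. In ghost number three we multiply the latter by $c^+$.

Choose a $K$-equivariant contraction onto these representatives which is independent of $k$ and $D$. Since $Q-Q_0$ raises the number of derivatives, the homological perturbation lemma applies. It gives universal $L_\infty$ operations $l_n$ on (4.1) and an $L_\infty$ quasi-isomorphism to $\mathcal L$. Such a map is a bijection on gauge classes of Maurer–Cartan elements which vanish at $t=0$ [19]. Thus (3.4) is equivalent to the *reduced Master Equation* $\sum_n l_n(y,\dots,y)/n!=0$. This step eliminates the coefficients of $c^+\psi$ and $c^+\tilde\psi$ and gauges away that of $\kappa+\tilde\kappa$, as in [7].

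From now on $\partial$ is the target-space gradient, with values in $P\subset V$, and $\partial_\lambda=\langle\lambda,\partial\rangle$. Define the surjection

$$\sigma:V\otimes V\to Y,\qquad \sigma(k\otimes v)=\big(k_+\otimes v_--v_+\otimes k_-,\ \langle k,v\rangle\big).$$

The formula for $Q$ gives $l_1\chi=\partial\chi$ in ghost number zero, and $l_1\lambda=\sigma(\partial\lambda)$.

To compute $l_1y$, add $c^+(\psi(f)+\tilde\psi(f))$ to the representative of $y$. Its image under $Q$ is divisible by $c^+$ exactly when
$$f=\tfrac12(Mk_-+k_+M)-\tfrac s4(k_+-k_-),$$
where juxtaposition denotes contraction. Then $l_1y=\Delta y-\sigma(k\otimes f)$, which we denote by

$$E_1(k,y)=\Big(\Delta M-\tfrac12k_+\otimes k_+M+\tfrac12Mk_-\otimes k_--\tfrac s2k_+\otimes k_-,\ \ 2\Delta s-k_+Mk_-\Big). \tag{4.2}$$

The only interaction we need to compute is the following one.

**Proposition 4.1.** *For constant $u\in V$, the one-derivative part of $l_2(u,y)$ is*

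$$\partial_uy+\sigma\big(\partial\,g_u(y)\big), \tag{4.3}$$

*where $g_u(y)\in V$ is bilinear, equivariant, and contains no derivatives.*

**Proof.** The operator $\Lambda_u=\psi(u)+\tilde\psi(u)$ is $Q$-closed. At $(z_1,z_2)=(\epsilon,0)$, formulas (2.4) and (2.1) give

$$\omega_2(\Lambda_u,\phi)=\frac1{2\pi i}\Pi\oint\big(dw\,J(u)+d\bar w\,\bar J(u)\big)\phi(0)=\partial_u\phi .$$

Integrate (2.2) along a path between the two points of $\gamma_2$. We get $C_2(\Lambda_u,\cdot)=\partial_u+Q\eta_u+\eta_uQ$ with $\eta_u$ universal. Composing with the inclusion and the projection, which are chain maps, gives
$$l_2(u,y)=\partial_uy+l_1\eta'_uy+\eta'_ul_1y .$$
The last term has at least two derivatives. ∎

### 4.2. The quasiclassical algebra

Give the six spaces (4.1) the weights $-2,-1,0,2,3,4$. The *excess* of a term of $l_n$ with $r$ derivatives is $r$, plus the weights of the inputs, minus the weight of the output.

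**Proposition 4.2.** *Every excess is even and nonnegative. The terms of excess zero form an $L_\infty$ algebra.*

**Proof.** Evenness follows from equivariance under $-1\in K$. By ghost number counting, the excess equals $r+n'-n''-1$. Here $n'$ counts the inputs of ghost number at least three, and $n''$ is $1$ if the output has ghost number at least three and $0$ otherwise.

A negative excess therefore requires $r=n'=0$ and $n''=1$. Then all inputs have ghost number two, so the term is a derivative-free term $U_n(y,\dots,y)$ of the field equation.

Take the smallest $n$ with $U_n\ne0$. The one-derivative part of the $L_\infty$ relation with inputs $\lambda,y,\dots,y$ is $U_n(\sigma(\partial\lambda),y,\dots,y)=0$. Null vectors span $V$ and $\sigma$ is onto, so $U_n=0$, a contradiction.

The last assertion holds because the excess is additive under composition. ∎

Let $E(y)=E_1(y)+\dots$ be the Maurer–Cartan expression of this algebra, and let $\delta_\lambda y=\sigma(\partial\lambda)+\dots$ be its gauge transformation. They contain exactly two derivatives and one derivative respectively, and all powers of $y$. The reduced Master Equation reads $-\alpha'E(y)+O(\alpha'^2)=0$.

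The $L_\infty$ relations with inputs $\lambda$, or $\lambda_1,\lambda_2$, or $\chi$, and any number of $y$'s, take the form

$$\delta_\lambda E=\Xi(\lambda,E), \tag{4.4}$$
$$[\delta_{\lambda_1},\delta_{\lambda_2}]y=\delta_{[\lambda_1,\lambda_2]}y+\Theta(\lambda_1,\lambda_2,E), \tag{4.5}$$
$$\delta_{Z(\chi)}y=\Theta'(\chi,E),\qquad Z(\chi)=\partial\chi+O(y). \tag{4.6}$$

All the maps here are multilinear in the displayed arguments and depend on $y$. The maps $\Xi$, $[\,,]$ and $Z$ contain one derivative, and $\Theta,\Theta'$ contain none.

### 4.3. Rigidity

We first recall the covariant form of (1.1). Regard $M$ as a map $V_-\to V_+$ with graph $W_M\subset V$. Let $\mathcal H$ be $-1$ on $W_M$ and $+1$ on $W_M^\perp$. With indices referring to $V$, put

$$\mathcal S=\int e^{s}\Big(\tfrac18\mathcal H^{ab}\partial_a\mathcal H^{cd}\partial_b\mathcal H_{cd}-\tfrac12\mathcal H^{ab}\partial_b\mathcal H^{cd}\partial_d\mathcal H_{ac}+\partial_as\,\partial_b\mathcal H^{ab}+\mathcal H^{ab}\partial_as\,\partial_bs\Big).$$

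We use two results of Hohm, Hull and Zwiebach [11], whose dilaton is $d=-s/2$.

**(i)** Let $\mathsf R^a{}_b=\partial^a\lambda_b-\partial_b\lambda^a$. For isotropic $P$, the action $\mathcal S$ is invariant under $\delta^0_\lambda\mathcal H=\partial_\lambda\mathcal H+[\mathsf R,\mathcal H]$, with $e^s$ transforming as a density. These transformations close on the Courant bracket and vanish for $\lambda=\partial\chi$. In terms of the blocks of $\mathsf R$ they read

$$\delta^0_\lambda M=\partial_\lambda M+\mathsf R_{+-}+\mathsf R_{++}M-M\mathsf R_{--}-M\mathsf R_{-+}M,\qquad
\delta^0_\lambda s=\partial_\lambda s+\langle\partial,\lambda\rangle. \tag{4.7}$$

**(ii)** Let $V=T\oplus T^*$ with the natural pairing, and let $P=T^*$. Suppose that

$$W_M=\{\zeta-\tfrac12(G+B)(\cdot,\zeta):\zeta\in T\},\qquad e^s=\sqrt{\det G}\,e^{-2\Phi}. \tag{4.8}$$

Then $\mathcal S$ is a nonzero constant multiple of $\int\sqrt{\det G}\,e^{-2\Phi}\big(R+4(\nabla\Phi)^2-\frac1{12}H^2\big)$, whose field equations are (1.1). The transformations (4.7) are the infinitesimal diffeomorphisms and the shifts of $B$ by exact forms.

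Both results are algebraic identities in the jets of the fields, so they also hold for complex and formal fields.

Put $E^0=(-\frac18\delta\mathcal S/\delta M,\,-\frac14\delta\mathcal S/\delta s)$. The linear term of $\mathcal H^{ab}$ is $-2(M^{ab}+M^{ba})$. Up to a total derivative, the quadratic Lagrangian is therefore

$$-4\langle M,\Delta M\rangle-2\langle\partial_+M,\partial_+M\rangle+2\langle M\partial_-,M\partial_-\rangle+4s\,\partial_+M\partial_--4s\Delta s,$$

where $\partial_+M$ and $M\partial_-$ are the two divergences of $M$. Varying it shows that the linear part of $E^0$ is exactly (4.2). By (i), the pair $(\delta^0,E^0)$ satisfies (4.4)–(4.6).

**Proposition 4.3.** *Let $D\ge9$. Let $\delta_\lambda y=\sigma(\partial\lambda)+O(y)$ and $E=E_1+O(y^2)$ be any universal formal series with one and two derivatives respectively which satisfy (4.4)–(4.6). Suppose that for constant $u$ the term of $\delta_uy$ linear in $y$ has the form (4.3). Then there are $K$-equivariant formal series without derivatives,*

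$$F(y)=y+O(y^2),\qquad F_V(y)=1+O(y)\in\mathrm{End}\,V,\qquad F_Y(y)=1+O(y)\in\mathrm{End}\,Y,$$

*such that $y'=F(y)$ satisfies*

$$\delta_{F_V(y)\lambda}\,y'=\delta^0_\lambda y',\qquad F_Y(y)\,E(y)=E^0(y'). \tag{4.9}$$

The proof is given in Appendices B and C.

**Theorem 4.4.** *For every $D$ and every choice of chains (3.1), the identities (4.9) hold for the quasiclassical limit of the Master Equation (3.4). The series $F,F_V,F_Y$ do not depend on $P$. Thus, at leading order in $\alpha'$ and to all orders in $t$, the Master Equation is equivalent to $E^0(y')=0$, and its symmetries are (4.7).*

**Proof.** For $D\ge9$, combine Propositions 4.1–4.3.

For smaller $D$, add orthogonal summands $V''_\pm$ to $V_\pm$. By Wick's theorem the operations for the larger space restrict to those for $V$. The same is true of $\delta^0$ and $E^0$. The original spaces $V$ and $Y$ are the fixed subspaces of $O(V''_+)\times O(V''_-)$. Hence the equivariant series $F,F_V,F_Y$ restrict to them. ∎

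In the next two sections $(M,s)$ denotes the redefined field $y'=F(y)$.

## 5. Example: First Order Theory

Consider the $\beta\gamma$ system with $X^i(z)p_j(0)\sim\alpha'\delta^i_j/z$, together with its conjugate. It has the form (2.1) with $V=T\oplus T^*$, $P=T^*$ and

$$V_+=\mathrm{span}(\partial_i,dX^i),\qquad V_-=\mathrm{span}(\partial_{\bar i},dX^{\bar i}).$$

The currents attached to these four kinds of vectors are $p_i$, $\partial_zX^i$, $-p_{\bar i}$ and $\partial_{\bar z}X^{\bar i}$. A general $M$ corresponds to the perturbation

$$\alpha'^{-1}\big(g^{i\bar j}p_ip_{\bar j}+\mu^i_{\bar j}\,p_i\,\partial_{\bar z}X^{\bar j}+\bar\mu^{\bar j}_i\,\partial_zX^i\,p_{\bar j}+b_{i\bar j}\,\partial_zX^i\partial_{\bar z}X^{\bar j}\big).$$

The field equations in [1] were obtained for $\mu=\bar\mu=b=0$.

**Proposition 5.1.** *Let $M$ and $s$ be $O(t)$, and let $g=tg_1+O(t^2)$ with $g_1$ invertible. At leading order in $\alpha'$ and to all orders in $t$, the Master Equation is equivalent to (1.1) with*

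$$\tfrac12(G+B)=g_{i\bar j}\,(dX^{\bar j}-\bar\mu^{\bar j}_ldX^l)\otimes(dX^i-\mu^i_{\bar l}dX^{\bar l})-b_{i\bar j}\,dX^i\otimes dX^{\bar j} \tag{5.1}$$

*and $\Phi=\frac14\log\det G-\frac s2$. Its symmetries are the diffeomorphisms and the exact shifts of $B$.*

**Proof.** A vector $\zeta+\omega\in T\oplus T^*$ lies in $W_M$ exactly when

$$\zeta^i=-g^{i\bar j}\omega_{\bar j}+\mu^i_{\bar j}\zeta^{\bar j},\qquad
\omega_i=-\bar\mu_i^{\bar j}\omega_{\bar j}+b_{i\bar j}\zeta^{\bar j}.$$

Solving for $\omega$ gives (4.8) with (5.1). This is an invertible change of variables over Laurent series in $t$. The metric $G$ is nondegenerate because $W_M$ is. The constant multiple of $\log t$ in $\Phi$ drops out of (1.1). Now apply Theorem 4.4 and (ii). ∎

For $\mu=\bar\mu=b=0$ we recover $G_{i\bar j}=-B_{i\bar j}=g_{i\bar j}$ and $\Phi=\log\sqrt g+\Phi_0$ as in [1], with $\Phi_0=-s/2$ up to a constant.

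In general, (5.1) is the parametrization by Beltrami–Courant differentials [3, 4]. The field equations and symmetries conjectured in [4] therefore hold for the $L_\infty$ algebra constructed here, after the redefinitions (4.9).

## 6. Example: The Nonlinear Sigma Model

For $D$ free bosons with constant metric $\eta$, take $V=T\oplus T^*$ and $P=T^*$. Let $V_\pm$ consist of the vectors $k_\pm=\frac12k\pm\eta^{-1}k$, $k\in T^*$. Choose complex linear coordinates in which $\eta=1$. The perturbation $(2\alpha')^{-1}m_{\mu\nu}\partial_zX^\mu\partial_{\bar z}X^\nu$, with $m$ not necessarily symmetric, corresponds to $M=\frac12m_{\mu\nu}\,dX^\mu_+\otimes dX^\nu_-$.

**Proposition 6.1.** *Let $m$ and $s$ be $O(t)$. At leading order in $\alpha'$ and to all orders in $t$, the Master Equation is equivalent to (1.1) with*

$$G+B=\big(1-\tfrac m2\big)\big(1+\tfrac m2\big)^{-1},\qquad \Phi=\tfrac14\log\det G-\tfrac s2 .$$

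*Its symmetries are the diffeomorphisms and the exact shifts of $B$.*

**Proof.** The element $k_-+Mk_-$ of $W_M$ has vector part $-(1+\frac m2)k$ and covector part $\frac12(1-\frac m2)k$. This is (4.8), so Theorem 4.4 and (ii) apply. ∎

Parametrizations of this kind are familiar in string field theory [20]. With $h=1-G-B$, the inverse relation is

$$m=h+\tfrac12h^2+\tfrac14h^3+\dots$$

The term $\frac12h^2$ is the bivertex operator of [1]. The redefinition $F$ cannot change its coefficient, because equivariance forbids a term quadratic in $M$ in the $M$-component of $F$.

## 7. Conclusion and Outlook

The Master Equation (1.2) has a completion (3.4) to all orders in $t$ and $\alpha'$. At leading order in $\alpha'$ it gives the full system (1.1) and its symmetries, for any choice of the integration regions (3.1). None of the higher integrals has to be evaluated. The result follows from covariance, the $L_\infty$ relations, and the fact that constant gauge parameters generate translations.

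Our statements are formal in $t$ and are made in a coordinate patch. The chains and the redefinitions are determined recursively and are not given in closed form. We have not compared the higher $\alpha'$ terms of (3.4) with the higher-loop beta functions. We have also not constructed the $G_\infty$ extension which is part of the conjecture in [4].

Proposition 4.3 does not depend on the origin of the operations. It should therefore also be useful for other string vertices and for double copy constructions.

## Appendix A: Proof of Proposition 3.2

**The integrals exist.** Work at a fixed order in the momenta, and put $q_v=\rho_v/(r_v\rho_{v^-})\in(0,1]$.

Suppose the paths to the leaves $i$ and $j$ separate at $v$. Then $z_{ij}/\zeta_v$ is smooth and nonzero on the closed cube of the $q$'s, because the two points lie in disjoint closed discs. Hence the pulled-back form is a polynomial in $q_v^{-1}$ and $\log q_v$, with coefficients smooth on that cube.

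This class of forms is stable under $d$, $I$, $\mathrm{res}$ and $\mathrm{ct}$. It is also stable under $h$. Indeed, after removing the poles by Taylor's formula, one uses
$$\int_0^q f(x)\log^bx\,dx=q\int_0^1f(qx)(\log q+\log x)^b\,dx .$$
Rotations of the individual configurations are absorbed by the angles $\theta_v$ and by the overall rotation. So $\omega_{\mathsf T}$ is a smooth form on $\prod\mathcal P_{n_v}$.

Universality and symmetry are inherited from $\omega_n$. The total dimension of integration is $2n-4$, which together with $b_0^-$ gives the ghost number $3-2n$.

**The relations.** The fundamental theorem of calculus gives $dh_v+h_vd=1-\mathrm{ct}_{\rho_v}$. Since $dI=-Id$, we obtain

$$j_v\,d=d\,j_v-\mathrm{res}_vI_{\theta_v}+\mathrm{ct}_{\rho_v}I_{\theta_v}. \tag{A.1}$$

Apply the sum of integrals (3.2) to the identity (2.2). The terms containing $Q$ give the terms of (3.3) with $|S|=1$ and $|S|=n$. In the term containing $d\omega_n$, move $d$ to the left by (A.1). Three kinds of terms result.

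1. There are integrals of $\omega_{\mathsf T}$ over the boundary of $\prod\gamma_{n_v}$.

2. There are terms with $-\mathrm{res}_vI_{\theta_v}$. On the face $\rho_v=r_v\rho_{v^-}$, the configuration at $v$ is inserted into that at $v^-$ with angle $\theta_v-\theta_{v^-}$. The points, the remaining scales and their upper limits are those of the tree in which $v$ and $v^-$ are merged. By (3.1), these terms cancel those of the first kind.

3. There are terms with $\mathrm{ct}_{\rho_v}I_{\theta_v}$. Let $\mathsf T''$ be the subtree with root $v$ and leaf set $S$. Let $\mathsf T'$ be obtained from $\mathsf T$ by replacing $\mathsf T''$ with a leaf.

   The expansion in $\rho_v$ at fixed inner ratios $q$ is the expansion by levels used for (2.3). The integrations inside $\mathsf T''$ introduce powers of $\log\rho_v$ but do not change the power of $\rho_v$, in any term or in the remainder. Hence $\mathrm{ct}_{\rho_v}I_{\theta_v}$ again selects level zero and sets $\rho_v=1$. The resulting form is $\pm\omega_{\mathsf T'}(\omega_{\mathsf T''}(\phi_S),\phi_{S^c})$.

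Pairs $(\mathsf T,v)$ correspond bijectively to triples $(S,\mathsf T',\mathsf T'')$. The terms of the third kind therefore give the rest of (3.3). ∎

## Appendix B: Linear Algebra for Proposition 4.3

Assume $D\ge9$. A null vector $p$ is *regular* if $\langle p_+,p_+\rangle\ne0$. A pair of vectors is *admissible* if it spans an isotropic subspace. For $a\in Y$, the symbol $\nabla_a$ denotes the directional derivative on $Y$. Put $\mathbf 1=(0,1)\in Y$.

The null cone in $V$, or in $k^\perp$ for null $k$, is an irreducible quadric. It spans the space, and regular vectors are dense in it. Two consequences will be used repeatedly:

- An endomorphism of $V$ having every regular vector as an eigenvector is a scalar.
- A bilinear form vanishing on admissible pairs is a multiple of $\langle\,,\rangle$.

**Lemma B.**

**(a)** *For regular $p$, the $M$-component of $\sigma(p\otimes v)$ vanishes only if $v\in\mathbb Cp$, and then $\sigma(p\otimes v)=0$. The kernel of $\sigma$ is spanned by tensors $k\otimes v$ with $k$ null.*

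**(b)** *We have $\sigma(W\otimes V)=Y$ if $W=p^\perp$ with $p$ regular, or if $W=\{p_1,p_2\}^\perp$ for a generic admissible pair.*

**(c)** *Let $\beta:V\to Y$ be linear, with $\beta(p)\in\sigma(p\otimes V)$ for all regular $p$. Then $\beta(p)=\sigma(p\otimes w)$ for a unique $w\in V$.*

**(d)** *Fix $k_1,k_2\in V$. Let $\Theta\in\mathrm{End}\,Y$ satisfy $\Theta E_1(p,a)\in\sigma(p\otimes V)$ for all $a\in Y$ and all regular $p\perp k_1,k_2$. Then $\Theta=0$.*

**(e)** *Let $\tau(y)$ be a vector-valued linear function on $V\otimes V$, polynomial in $y$, with $\tau(0)=0$ on $\ker\sigma$. Suppose that*
$$\nabla_{\sigma(\xi_1)}\tau(\xi_2)=\nabla_{\sigma(\xi_2)}\tau(\xi_1)$$
*whenever $\xi_i=k_i\otimes v_i$ with $(k_1,k_2)$ admissible. Then $\tau(\xi)=\nabla_{\sigma(\xi)}f$ for a unique polynomial $f$ with $f(0)=0$.*

**(f)** *Let $p_0$ be regular and $W=p_0^\perp$. The tensors $p\otimes\sigma(p\otimes v)$, with $p\in W$ null and $v\in V$, span $W\otimes Y$.*

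**Proof.** (a) If $p_+\otimes v_-=v_+\otimes p_-$ and $p_\pm\ne0$, then $v\in\mathbb Cp$. The kernel of $\sigma$ is $S^2_0V\oplus\Lambda^2V_+\oplus\Lambda^2V_-$, where $S_0^2$ denotes traceless symmetric tensors. It is spanned by the squares of null vectors and by the $k\otimes v$ with $k$ null, $k\perp v$, and $k,v$ in the same $V_\pm$.

(b) In both cases $W\cap V_+\ne0$, so $\sigma(W\otimes V)$ contains $\mathbf 1$. Also $W^\perp\cap V_+=0$, so $W$ projects onto $V_+$. Hence $\sigma(W\otimes V_-)$ is all of $V_+\otimes V_-$ modulo $\mathbf 1$.

(c) Let $m(p;v_+,v_-)$ be the $M$-component of $\beta(p)$ contracted with $v_+\otimes v_-$. For non-null $v_\pm$ it vanishes on regular $p\perp v_\pm$, hence on all $p\perp v_\pm$.

For $p\in V_+$ it is therefore of the form $\langle p,v_+\rangle\langle w_-,v_-\rangle$. For $p\in V_-$ it is of the form $-\langle w_+,v_+\rangle\langle p,v_-\rangle$. Thus $\beta(p)-\sigma(p\otimes w)$ has zero $M$-component, and it vanishes by (a). Uniqueness also follows from (a).

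(d) Let $a=(v_+\otimes v_-,0)$. Since $D\ge9$, each $V_\pm$ contains three orthonormal vectors $e^{\,j}_\pm$ orthogonal to $v_\pm,k_{1\pm},k_{2\pm}$. The vectors $p^j=e^{\,j}_++ie^{\,j}_-$ are regular, and $E_1(p^j,a)=\frac12a$ by (4.2). So $\Theta a$ lies in all three spaces $\sigma(p^j\otimes V)$.

These spaces have zero intersection. Indeed, the $M$-component of a common element is supported on the union of row $j$ and column $j$ for each $j=1,2,3$. It therefore vanishes, and (a) applies.

Thus $\Theta$ kills $V_+\otimes V_-$. The $s$-component of $E_1(p^j,\mathbf 1)$ is $1$, so the same argument gives $\Theta\mathbf 1=0$.

(e) For arbitrary $k_1,k_2$, the difference of the two sides is $\langle k_1,k_2\rangle\varpi(v_1,v_2)$ with $\varpi$ skew. Take $\xi_1,\xi_2\in S^2_0V\subset\ker\sigma$ and regard them as endomorphisms of $V$. We find that $\varpi$ vanishes on $[\xi_1,\xi_2]$. These commutators span $\mathfrak{so}(V)$, so $\varpi=0$, and the identity holds for all $\xi_1,\xi_2$.

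For $\xi_2\in\ker\sigma$ it says that $\tau(\xi_2)$ is constant, hence zero. So $\tau$ descends to a closed one-form on $Y$, which is exact.

(f) Let $\mathcal N$ be the span, and put $W_\pm=W\cap V_\pm$. Then $W=W_+\oplus W_-\oplus\mathbb Cp_0$.

Taking null $p\in W_\pm$ and $v\in V_\pm$ gives $W_\pm\otimes\mathbf 1\subset\mathcal N$. So for $v\in V_\pm$, the tensor $p\otimes\sigma(p\otimes v)$ lies in $\mathcal N$ also for non-null $p\in W_\pm$. The null squares together with one non-null square span $S^2W$. Hence

$$\mathsf B(p,q,v):=p\otimes\sigma(q\otimes v)+q\otimes\sigma(p\otimes v)\in\mathcal N\qquad\text{for all }p,q\in W,\ v\in V .$$

For $p\in W_+$ we have $\mathsf B(p,p_0,p)+\frac12\mathsf B(p,p,p_{0-})=\langle p,p\rangle\,p_0\otimes\mathbf 1$. Thus $W\otimes\mathbf 1\subset\mathcal N$.

Modulo this subspace, $\mathsf B(p,q,v)=-p\otimes(v\otimes q_-)$ for $p\in W_+$ and $v\in V_+$. Since $W$ projects onto $V_-$, we get $W_+\otimes Y\subset\mathcal N$. In the same way $W_-\otimes Y\subset\mathcal N$.

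Finally take $\mathsf B(p_0,q,v)$ with $v\in V_-$ and with $q\in W_+$ or $q=p_0$. It gives $p_0\otimes(q_+\otimes v)\in\mathcal N$, and these $q_+$ span $V_+$. ∎

## Appendix C: Proof of Proposition 4.3

"Order" means degree in $y$, counting differentiated fields. Let $\delta^{\rm lin}_\lambda$ be the derivation with $\delta^{\rm lin}_\lambda y=\sigma(\partial\lambda)$.

Identities hold for all isotropic $P$ and arbitrary jets. We may therefore compare terms of each type, such as $\partial\partial y$ or $\partial y\,\partial\lambda$, separately. We evaluate them on $\partial y=p\otimes a$ and $\partial\lambda=k\otimes v$, with admissible momenta.

Redefinitions of the three kinds in (4.9) preserve the form of (4.4)–(4.6). Those used in each step below have increasing order, so their composition converges formally. Each is either given by (4.3) or determined uniquely by equivariant data, and so is equivariant.

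**Lemma C.** *Let $\lambda$ be a vector or scalar parameter, and let*
$$\mathcal X=\delta_\nu y+\Theta(\lambda,E),$$
*where $\nu(y,\lambda)$ is linear in $\lambda$ with one derivative, and $\Theta$ is bilinear, depends on $y$, and has no derivatives. Suppose that $\mathcal X$ has no terms of order less than $m$, and that its part $\mathcal X_m$ of order $m$ vanishes for constant $\lambda$. Then*
$$\mathcal X_m=\sigma\big(\partial[C(y)(\partial\lambda)]\big)$$
*with $C$ of order $m$. If $\mathcal X=0$, then $\nu=Z(f)$ for some $f(y,\lambda)$ without derivatives.*

**Proof.** Suppose that $\nu$ starts at order $j\le m$ and that the coefficient of $\Theta$ starts at order $j-1$. This holds for $j=0$. Then
$$\mathcal X_j=\sigma(\partial\nu_j)+\Theta_{j-1}(\lambda,E_1).$$

Take $\lambda$ constant, so that $\mathcal X_j=0$ and $\nu_j=C'(y)(\partial y)$. The $\partial\partial y$ terms give
$$\sigma\big(p\otimes C'(p\otimes a)\big)+\Theta_{j-1}\big(\lambda,E_1(p,a)\big)=0 .$$
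By Lemma B(d), $\Theta_{j-1}=0$. By B(a), $C'(p\otimes a)=\vartheta(a)\,p$ for a one-form $\vartheta$ on $Y$. The $\partial y\,\partial y$ terms give $\sigma(p_1\otimes p_2)\,d\vartheta(a_1,a_2)=0$, so $\vartheta$ is exact. For general $\lambda$ we conclude that
$$\nu_j=\partial f_j(y,\lambda)+C(y)(\partial\lambda).$$
Since $\sigma(\partial\partial f_j)=0$, this proves the first claim when $j=m$.

If $j<m$, then $\sigma(\partial[C(y)(\partial\lambda)])=0$. Its $\partial y\,\partial\lambda$ terms give $\nabla_aC(k\otimes v)\in\mathbb Cp$ for all regular $p\perp k$, so $C$ is constant. Its $\partial\partial\lambda$ terms give $C(k\otimes v)\in\mathbb Ck$ for regular $k$. Hence $C(\partial\lambda)$ is a gradient, and we absorb it in $f_j$.

By (4.6) we can now replace $\nu$ with $\nu-Z(f_j)$ and $\Theta$ with $\Theta+\Theta'(f_j,\cdot)$, without changing $\mathcal X$. This raises $j$ by one. If $\mathcal X=0$ the process never stops, and $\nu=Z(\sum f_j)$. ∎

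### Step 1. Constant parameters act by translations

Suppose that for constant $u$
$$\delta_uy=\partial_uy+\beta(y)(\partial y)+\text{higher orders},$$
where the coefficient $\beta$ is linear in $u$ and has order $m$. We claim that $\beta(y)(\partial y)=\sigma(\partial g_u(y))$ for some $g_u$ of order $m+1$. The substitution $\lambda\to\lambda-g_\lambda(y)$ then removes this term. For $m=0$ the claim is the hypothesis (4.3), so let $m\ge1$.

Let $\delta^{\rm tr}_u$ be the derivation $y\mapsto\partial_uy$. Translation invariance gives $[\delta^{\rm tr}_u,\delta_\lambda]=-\delta_{\partial_u\lambda}$. By (4.5),

$$[\delta_u-\delta^{\rm tr}_u,\delta_\lambda]\,y=\delta_{[u,\lambda]+\partial_u\lambda}\,y+\Theta(u,\lambda,E). \tag{C.1}$$

The left side starts at order $m$ with $-\delta^{\rm lin}_\lambda(\beta(y)(\partial y))$, which vanishes for constant $\lambda$. By Lemma C we have $\delta^{\rm lin}_\lambda(\beta(y)(\partial y))=\sigma(\partial[C(y)(\partial\lambda)])$ for some $C$. In components,

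$$(\nabla_{\sigma(k\otimes v)}\beta)(p\otimes a)=\sigma\big(p\otimes\nabla_aC(k\otimes v)\big), \tag{C.2}$$
$$\beta\big(k\otimes\sigma(k\otimes v)\big)=\sigma\big(k\otimes C(k\otimes v)\big). \tag{C.3}$$

Fix a regular $p$. By (C.2) and B(b), all first derivatives of $\beta(y)(p\otimes a)$ with respect to $y$ lie in $\sigma(p\otimes V)$. Since $m\ge1$, Euler's formula shows that $\beta(y)(p\otimes a)$ lies there too. By B(c),
$$\beta(p\otimes a)=\sigma(p\otimes w(a))$$
for a unique $V$-valued one-form $w$ on $Y$.

Insert this in (C.2) and let $p$ vary in $k^\perp$. Then insert it in (C.3). Using B(a), we obtain
$$\nabla_{\sigma(k\otimes v)}w(a)=\nabla_aC(k\otimes v),\qquad w(\sigma(k\otimes v))=C(k\otimes v)+\vartheta(v)\,k ,$$
where $\vartheta$ is a linear form depending on $y$. Hence
$$dw\big(a,\sigma(k\otimes v)\big)=\nabla_a\vartheta(v)\,k .$$
Setting $v=k$ shows that $\nabla_a\vartheta$ vanishes on null vectors, and so vanishes. Thus $dw=0$ and $w=dg_u$, which proves the claim.

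After all these substitutions $\delta_u=\delta^{\rm tr}_u$. Since $\delta$ contains only one derivative,

$$\delta_\lambda y=\partial_\lambda y+A(y)(\partial\lambda),\qquad A(0)=\sigma. \tag{C.4}$$

### Step 2. The gauge algebra

By isotropy, $\delta_{\partial\chi}y=A(y)(\partial\partial\chi)$, and this has no term of order zero. If it were nonzero, Lemma C would express its lowest term as $\sigma(\partial[C(y)(\partial\chi)])$ with $C$ of positive order. There are no $\partial y\,\partial\chi$ terms, so $C$ is constant, hence zero. Therefore $\delta_{\partial\chi}=0$. In particular $A$ vanishes on $S^2_0V$, and we may take $Z(\chi)=\partial\chi$ in (4.6).

The left side of (C.1) is now zero. Lemma C gives $[u,\lambda]=-\partial_u\lambda+\partial f(u,\lambda)$, where $f$ is a bilinear form depending on $y$. We may assume the bracket is skew. For constant $y$ it is then
$$[\lambda_1,\lambda_2]=-\partial_{\lambda_1}\lambda_2+\partial_{\lambda_2}\lambda_1+f(\lambda_1,\partial\lambda_2)-f(\lambda_2,\partial\lambda_1).$$

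Take $\lambda_i=(k_i\cdot X)\,v_i$ with $(k_1,k_2)$ admissible. Since $E$ vanishes on constant fields, (4.5) becomes a relation between vector fields on $Y$:

$$[A(k_1\otimes v_1),A(k_2\otimes v_2)]=A\big(\langle v_2,k_1\rangle k_2\otimes v_1-\langle v_1,k_2\rangle k_1\otimes v_2+f^{\rm sym}(v_1,v_2)\,k_1\otimes k_2\big). \tag{C.5}$$

Here $f^{\rm sym}(v_1,v_2)=f(v_1,v_2)+f(v_2,v_1)$.

For $v_2=k_2$ the left side vanishes, so $\big(f^{\rm sym}(v_1,k_2)-\langle v_1,k_2\rangle\big)A(k_1\otimes k_2)=0$. For regular $k_2$ and $k_1\notin\mathbb Ck_2$, the second factor has nonzero constant term. Hence $f^{\rm sym}=\langle\,,\rangle$.

The transformations (4.7) already have the form (C.4), with a coefficient $A^0$. So $A^0$ satisfies the same relation (C.5).

### Step 3. The gauge transformations

Let $\tau$ be the lowest term of $A-A^0$, of order $j\ge1$. Subtract the two relations (C.5) and take the part of order $j-1$. This is the hypothesis of B(e), so $\tau(\xi)=\nabla_{\sigma(\xi)}f$ with $f:Y\to Y$ of order $j+1$.

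Passing to the variable $y-f(y)$ removes $\tau$ and preserves (C.4). By induction we reach $\delta=\delta^0$.

### Step 4. The field equations

For constant $u$ we have $\delta_uE=\partial_uE$. Therefore (4.4) can be written as
$$\delta_\lambda E=\partial_\lambda E+\Gamma(y)(\partial\lambda)\,E,$$
where $\Gamma$ takes values in $\mathrm{End}\,Y$. The same holds for $E^0$ with some $\Gamma^0$.

Suppose that $E-E^0$ starts at order $n$ with a term $\mathcal R$, and that $\Gamma-\Gamma^0$ starts at order $n-2$ with a term $\tau$. Either term may be zero. This holds for $n=2$. Subtracting the two identities at order $n-1$ gives

$$\delta^{\rm lin}_\lambda\mathcal R=\tau(y)(\partial\lambda)\,E_1(y). \tag{C.6}$$

Use linear parameters, with $\partial\lambda=\xi=k\otimes v$. If $\sigma(\xi)=0$, then (C.6) and B(d) give $\tau(\xi)=0$. By B(a), $\tau$ vanishes on $\ker\sigma$.

The derivations $\delta^{\rm lin}$ commute and annihilate $E_1$. Hence $\nabla_{\sigma(\xi_1)}\tau(\xi_2)-\nabla_{\sigma(\xi_2)}\tau(\xi_1)$ kills $E_1(p,a)$ for all regular $p\perp k_1,k_2$. It vanishes by B(d). By B(e), $\tau(\xi)=\nabla_{\sigma(\xi)}f$ with $f:Y\to\mathrm{End}\,Y$ of order $n-1$.

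Replace $E$ with $(1-f)E$. This removes $\tau$, so the new $\mathcal R$ satisfies $\delta^{\rm lin}_\lambda\mathcal R=0$. Write
$$\mathcal R=\mathcal R'(y)(\partial\partial y)+\mathcal R''(y)(\partial y,\partial y),$$
with $\mathcal R''$ symmetric.

Take linear $\lambda$, with $k$ null and orthogonal to the momenta of the differentiated fields. By B(b), both coefficients are independent of $y$ for generic admissible momenta. They are then independent of $y$ for all admissible momenta, since these form irreducible varieties. As $n\ge2$, we get $\mathcal R'=0$.

The $\partial\partial\lambda\,\partial y$ terms now give
$$\mathcal R''\big(p\otimes\sigma(p\otimes v),\,p_0\otimes a\big)=0$$
for every admissible pair $(p,p_0)$. By B(f), $\mathcal R''$ vanishes on admissible momenta.

Thus $\mathcal R=0$, and the induction passes from $n$ to $n+1$. In the limit $E=E^0$. Composing the redefinitions of Steps 1, 3 and 4 gives (4.9). ∎
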